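\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{fed}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\hil{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\def\al{\alpha}
\newcommand{\pint}[1]{\langle #1\rangle}

\begin{document}

\title[Fourier expansions for arbitrary singular measures]{Fourier expansions in $L^2$ spaces of arbitrary singular measures on the $d$-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a singular measure $\mu$ on the circle, Antezana and Garc\'ia identified the Parseval frame of the Kaczmarz expansion in $L^2(\mu)$ with the boundary values of the monomials projected onto a model space. In several variables, expansions of this kind have required hypotheses on the slices and marginals of $\mu$. We obtain them for every singular probability measure on $\T^d$. First, a generic enumeration of the characters is effective if and only if $\mu$ is singular or is the Haar measure. Second, for singular $\mu$ we construct a Parseval frame, formed by non-tangential boundary values of projected characters, whose expansions converge in norm and $\mu$-almost everywhere along the dilates of a box. The side ratios of the box only have to avoid a countable set. The corresponding statement is false for iterated sums, for unrestricted rectangular sums and, when $d\geq3$, for spherical sums.

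\medskip
\noindent\textbf{Keywords:} Singular measures; Kaczmarz algorithm; multiple Fourier series; Parseval frames.

\noindent\textbf{Mathematics Subject Classification:} 42B05, 42C15, 30H10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family $\{g_n\}$ in a Hilbert space is a \textbf{Parseval frame} if $\sum_n|\pint{f,g_n}|^2=\|f\|^2$ for every vector $f$. It is a \textbf{frame} if the two sides are merely comparable. For a singular measure $\mu$, the space $L^2(\mu)$ may have no frame of exponentials. This was recently shown to happen for the middle-third Cantor measure \cite{DLT,FSW}. One can still ask for an expansion
\begin{equation}\label{eq expansion}
f=\sum_n\pint{f,g_n}\,e_n,\qquad f\in L^2(\mu),
\end{equation}
in which the $e_n$ are the integer exponentials and $\{g_n\}$ is a Parseval frame.

\medskip

The Kaczmarz algorithm is one source of such expansions. Given unit vectors $\{\varphi_k\}_{k\ge0}$, let $Q_k$ be the orthogonal projection onto $\varphi_k^\perp$, and put $g_k=Q_0\cdots Q_{k-1}\varphi_k$. Induction and the Pythagorean theorem give
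\begin{equation}\label{eq K}
Q_k\cdots Q_0f=f-\sum_{j\le k}\pint{f,g_j}\varphi_j,\qquad
\|Q_k\cdots Q_0f\|^2=\|f\|^2-\sum_{j\le k}|\pint{f,g_j}|^2 .
\end{equation}
The sequence $\{\varphi_k\}$ is \textbf{effective} if $Q_k\cdots Q_0f\to0$ for every $f$. In that case $\{g_k\}$ is a Parseval frame, which we call the Kaczmarz frame. On the circle the situation is as follows.

\begin{teo}\label{conocido}
Let $\mu$ be a Borel probability measure on $\T$.
\begin{enumerate}
\item[(i)] \textup{(Kwapie\'n and Mycielski \cite{KM}; see also \cite{HS,HW})} The sequence $\{e_n\}_{n\ge0}$ is effective in its closed span if and only if $\mu$ is singular or is the Haar measure. In the singular case the span is $L^2(\mu)$.
\item[(ii)] \textup{(Antezana and Garc\'ia \cite[Thm.~3.1]{AG})} Let $\mu$ be singular, and let $\varphi$ be the inner function whose Clark measure at $1$ is $\mu$. Then $g_n$ is, $\mu$-almost everywhere, the non-tangential limit of the projection of $z^n$ onto $H^2\ominus\varphi H^2$.
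\end{enumerate}
\end{teo}

Part (ii) rests on Poltoratskii's theorem \cite{Pol}, by which boundary values map the model space unitarily onto $L^2(\mu)$. Further properties of this frame are studied in \cite{BHJ}.

\medskip

In several variables, the known results apply the one-variable theory to slices. A measure on $\T^d$ is \textbf{slice singular} if its first marginal is singular and, for each $j\geq2$, the conditional law of $x_j$ given $x_1,\dots,x_{j-1}$ is almost surely singular. For such measures, \eqref{eq expansion} holds as an iterated series over $\N_0^d$, convergent in norm. This was proved by Herr, Jorgensen and Weber for $d=2$ \cite{HJW}, and by Berner, Herr, Jorgensen and Weber for all $d$ \cite[Thm.~A]{BHJW}. Berner, Giddings, Herr and Jorgensen \cite{BGHJ} treat further planar measures with singular slices. These hypotheses leave out many singular measures. For instance, surface measure on a sphere is not slice singular.

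\medskip

Our aim is to assume singularity and nothing else. The first main result (Theorem \ref{teo K}) carries Theorem \ref{conocido} to $\T^d$, where the frequencies have no preferred order. A generic enumeration of $\Z^d$ is effective exactly when $\mu$ is singular or is the Haar measure. The Kaczmarz frame then consists of the boundary values, in the sense of $L^2(\mu)$, of projected characters.

\medskip

These enumerations depend on $\mu$, so it is natural to ask for a classical method of summation. The second main result (Theorem \ref{teo cajas}) provides one. For every singular $\mu$, and every box whose side ratios avoid a countable set, \eqref{eq expansion} holds along the dilates of the box, both in norm and $\mu$-almost everywhere. The frame consists of non-tangential limits of projected characters. For slice singular measures we can use cubes and frequencies in $\N_0^d$. This upgrades the iterated norm convergence of \cite{BHJW} to norm and pointwise convergence of cubic sums, with a different frame. The choice of boxes matters, since the statement fails for iterated, rectangular and (if $d\ge3$) spherical sums. We do not know whether the countable exceptional set is needed; see Remark \ref{cubos}.

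\medskip

Several earlier ideas enter the proofs. Random orderings are familiar from the finite-dimensional Kaczmarz method (see \cite{HX}). Vinogradov \cite{Vin} derived a weak type inequality from Carleson's theorem, and Oberlin \cite{Ob} used it to interpolate on null subsets of $\T$ by uniformly convergent series. Our Proposition \ref{densidad} is a several-variable relative of Oberlin's theorem. The reduction of polygonal sums to one variable on cones goes back to Fefferman \cite{Fef}. Playing weak type bounds for multipliers against a singular measure is in the spirit of De Philippis and Rindler \cite{DR}. Building a series from widely separated blocks is the method of Menshov's representation theorems.

\medskip

Section 2 fixes notation and collects the inequalities that we need. Section 3 contains the results, first for effective enumerations and then for boxes.

\section{Preliminaries on multiple Fourier series}

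We identify $\T^d=\R^d/\Z^d$ with the distinguished boundary of the polydisc $\D^d$. We write $m$ for the Haar probability measure and $e_n(x)=e^{2\pi\mathrm{i}\,n\cdot x}$. The norm of $L^p(m)$ is $\|\cdot\|_p$, that of $L^2(\mu)$ is $\|\cdot\|_\mu$, and $\|F\|_{1,\infty}=\sup_{t>0}t\,m\{|F|>t\}$. For $\xi\in\R^d$ we put $|\xi|=\max_i|\xi_i|$. ``Polynomial'' means trigonometric polynomial, and the \textbf{spectrum} of $F$ is the support of $\widehat F$. For $\Lambda\subset\Z^d$, $L^2_\Lambda$ is the space of functions in $L^2(m)$ with spectrum in $\Lambda$. Thus $L^2_{\N_0^d}=H^2(\D^d)$.

A \textbf{shape} is a vector $\al\in(0,\infty)^d$. We set $|\xi|_\al=\max_i|\xi_i|/\al_i$ and
$$
S^\al_RF=\sum_{|n|_\al\le R}\widehat F(n)e_n,\qquad S^{(i)}_kF=\sum_{|n_i|\le k}\widehat F(n)e_n .
$$
For a polynomial $P$, let $\|P\|_\al=\sup_R\|S_R^\al P\|_\infty$ and $\|P\|_{(i)}=\sup_k\|S_k^{(i)}P\|_\infty$. Both dominate $\|P\|_\infty$.

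Each $F\in L^2(m)$ has the Poisson extension $F(z)=\sum\widehat F(n)z^{[n]}$ to $\D^d$. Here $z^{[n]}$ is the product of the factors $z_i^{n_i}$ with $n_i\ge0$ and $\bar z_i^{|n_i|}$ with $n_i<0$. Put $\delta(z)=1-\max_i|z_i|$. We say that $z\to\zeta\in\T^d$ \textbf{non-tangentially} if $\delta(z)\to0$ and $\max_i|z_i-\zeta_i|\le A\delta(z)$ for some fixed $A$.

\subsection{Weak type inequalities}

\begin{teo}[Vinogradov \cite{Vin}]\label{Vin}
There is an absolute constant $C$ such that, for any polynomials $\sigma_0,\dots,\sigma_K$,
$$
\Big\|\sum_kS_k^{(i)}\sigma_k\Big\|_{1,\infty}\le C\sum_k\|\sigma_k\|_1 .
$$
\end{teo}

The case $d>1$ follows from the case $d=1$ by Fubini's theorem. We recall why the latter holds. Let $P_+$ be the Riesz projection. By the dual form of the Carleson--Hunt inequality \cite{Car,Hunt}, the map $(\sigma_k)\mapsto\sum e_{-k}P_+\sigma_k$, $k\in\Z$, is bounded from $L^2(\ell^1)$ to $L^2$. Its kernel satisfies H\"ormander's condition in the variable of integration, so it maps $L^1(\ell^1)$ to weak $L^1$. Finally, $S^{(1)}_k\sigma=e_{-k}P_+(e_k\sigma)-e_{k+1}P_+(e_{-k-1}\sigma)$.

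\medskip

For a function $\psi$ on $\R^d$, let $\psi(D)F=\sum\psi(n)\widehat F(n)e_n$. If $\psi\in C_c^\infty$, then $\psi(2^{-j}D)$ is convolution over $\R^d$ with $2^{jd}\check\psi(2^j\cdot)$. Fix a smooth, even, non-negative function with integral $1$ and support in $\{|\xi|<1/(8d)\}$, and let $\eta$ be its convolution with itself, normalized by $\eta(0)=1$. Then $\eta$ is supported in $\{|\xi|\le1\}$, $\check\eta\ge0$, and $\check\eta>0$ on $[-1,1]^d$. Define
$$
\cM F=\sup_{J\ge0}|\eta(2^{-J}D)F| .
$$
We use two classical facts.

\begin{teo}\label{clasico}
\begin{enumerate}
\item[(i)] $\cM$ is bounded on $L^2(m)$. If $\chi$ is smooth and homogeneous of degree $0$ on $\R^d\setminus\{0\}$, and $\chi(0)=0$, then $\|\cM\chi(D)F\|_{1,\infty}\le C_\chi\|F\|_1$.
\item[(ii)] Let $W$ be a polynomial with spectrum in $\{|n|\le A2^j\}$, and let
$$
W^\sharp(x)=\sup_{y\in\R^d}|W(x-y)|(1+2^j|y|)^{-2d}.
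$$
Then $\|W^\sharp\|_{1,\infty}\le C_{A,d}\|W\|_{1,\infty}$.
\end{enumerate}
\end{teo}

Part (i) is the Calder\'on--Zygmund theorem for the $\ell^\infty$-valued kernel of the family $\eta(2^{-J}D)\chi(D)$; see \cite[Ch.~I]{Stein}. Part (ii) follows from Peetre's inequality $W^\sharp\le C(M|W|^{1/2})^2$ \cite{Pee}, because the Hardy--Littlewood operator $M$ is bounded on weak $L^2$.

\begin{lem}\label{inferior}
There is $c_d>0$ such that every positive singular measure $\nu$ satisfies $t\,m\{\cM\nu>t\}\ge c_d\|\nu\|$ for all large $t$.
\end{lem}

\begin{proof}
Let $s>\|\nu\|$, and consider the maximal dyadic cubes $I$ with $\nu(I)>s\,m(I)$. They carry all of $\nu$, since $\nu$ is singular. By maximality, $\nu(I)\le2^ds\,m(I)$, so their union has Haar measure at least $2^{-d}\|\nu\|/s$. On this union $\cM\nu>cs$, where $c=\min_{[-1,1]^d}\check\eta$.
\end{proof}

\section{Main results}

\subsection{Parseval frames associated to effective enumerations}

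An \textbf{enumeration} of an infinite set $\Lambda\subset\Z^d$ is a bijection $k\mapsto n_k$ from $\N_0$ onto $\Lambda$. We call it effective if $\{e_{n_k}\}$ is effective in $L^2(\mu)$. The enumerations form a Polish space, whose basic open sets are obtained by prescribing a finite initial segment. From now on, $Q_n$ denotes the projection onto the orthogonal complement of $e_n$ in $L^2(\mu)$.

\begin{teo}\label{teo K}
Let $\mu$ be a Borel probability measure on $\T^d$.
\begin{enumerate}
\item[(i)] If $\mu$ is singular or $\mu=m$, the effective enumerations of $\Z^d$ form a dense $G_\delta$ set. In every other case they form a nowhere dense set.
\item[(ii)] The effective enumerations of $\Lambda\subset\Z^d$ form a dense $G_\delta$ set whenever
\begin{equation}\label{eq div}
\sum_{n\in\Lambda}|\pint{h,e_n}_\mu|^2=\infty\quad\text{for every non-zero }h\in L^2(\mu).
\end{equation}
\item[(iii)] For each effective enumeration of $\Lambda$ there is a closed subspace $\hil\subset L^2_\Lambda$ with the following properties. For $F\in\hil$, the series $\sum_k\widehat F(n_k)e_{n_k}$ converges in $L^2(\mu)$ to a function $F^*$. The map $F\mapsto F^*$ is unitary from $\hil$ onto $L^2(\mu)$. The Kaczmarz frame is $g_k=(P_\hil e_{n_k})^*$, where $P_\hil$ is the orthogonal projection onto $\hil$.
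\end{enumerate}
\end{teo}

For $d=1$, singular $\mu$ and $n_k=k$, the space in (iii) is the model space of Theorem \ref{conocido}. Part (iii) is a formal consequence of effectiveness; the substance lies in (i) and (ii). They depend on the next lemma, whose proof works for unit vectors in any Hilbert space.

\begin{lem}\label{azar}
Let $A\subset\Z^d$ be finite and $\|h\|_\mu=1$. Suppose that there are scalars $a_n$ with
$$
\Big\|h-\sum_{n\in A}a_ne_n\Big\|_\mu\le\frac1{12},\qquad\Big(\sum_{n\in A}|a_n|^2\Big)^{1/2}\le\frac1{12}.
$$
Then $\|Q_{n_s}\cdots Q_{n_1}h\|_\mu^2\le3/4$ for some ordering $n_1,\dots,n_s$ of $A$.
\end{lem}

\begin{proof}
All norms and inner products are those of $L^2(\mu)$. Let $\tau_n$, $n\in A$, be independent and uniformly distributed on $[0,1]$. For an interval $I$, let $T_I$ be the product of the $Q_n$ with $\tau_n\in I$, earlier times acting first. Put $x_t=T_{[0,t]}h$. Let $x_t^n$ be the same vector with the factor $Q_n$ omitted; it does not depend on $\tau_n$. With $c_n=\pint{x^n_{\tau_n},e_n}$, identity \eqref{eq K} gives
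$$
L:=\E\sum_n|c_n|^2=1-\E\|x_1\|^2\le1 .
$$
It suffices to prove that $L\ge1/4$.

The difference $x_t-x_t^n$ is either $0$ or $-c_nT_{(\tau_n,t]}e_n$, so $\|x_t-x_t^n\|\le|c_n|$. The Efron--Stein inequality \cite{ES}, applied to each coordinate, yields
\begin{equation}\label{eq var}
\E\|x_t-\E x_t\|^2\le\sum_n\E\|x_t-x_t^n\|^2\le L .
\end{equation}
By independence, $\int_0^1\E|\pint{x_t^n,e_n}|^2dt=\E|c_n|^2$. Since $|\pint{x_t,e_n}|\le|\pint{x_t^n,e_n}|+|c_n|$, we obtain
$$
\int_0^1\E\sum_n|\pint{x_t,e_n}|^2\,dt\le4L\le4 .
$$
Fix $t$ at which the integrand is at most $4$. The hypothesis on $h$ then gives $|\E\pint{x_t,h}|\le\frac1{12}+\frac2{12}=\frac14$.

Let $x'=x_{t/2}$ and $x''=T^*_{(t/2,t]}h$, so that $\pint{x_t,h}=\pint{x',x''}$. Reflecting the times in $[0,t]$ about $t/2$ shows that $x'$ and $x''$ have the same law. Hence $\E\|x'-x''\|^2\le4L$ by \eqref{eq var}, and
$$
\tfrac14\ge\operatorname{Re}\E\pint{x',x''}=\E\|x'\|^2-\tfrac12\E\|x'-x''\|^2\ge1-3L .\qedhere
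$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo K}]
(ii) Let $A_0\subset\Lambda$ be finite. The finite sums $\sum a_ne_n$ over $\Lambda\setminus A_0$ with $\|a\|_{\ell^2}\le1/12$ form a convex balanced set. By \eqref{eq div}, no non-zero continuous functional is bounded on this set, so it is dense in $L^2(\mu)$. Thus Lemma \ref{azar} applies to every unit vector, with $A\subset\Lambda\setminus A_0$. Applying it repeatedly, we can prolong any initial segment so that $\|Q_{n_k}\cdots Q_{n_0}f\|_\mu<\eps$, where $f$ and $\eps>0$ are given. The enumerations for which this inequality holds for some $k$ therefore form a dense open set. Intersect these sets over a countable dense family of $f$ and over rational $\eps$. Since the $Q_n$ are contractions, the intersection is exactly the set of effective enumerations.

\medskip

(i) If $\mu=m$, every enumeration is effective. If $\mu$ is singular and $h\ne0$, then $h\mu$ is not an $L^2(m)$ function, so \eqref{eq div} holds for $\Lambda=\Z^d$.

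Now suppose that $\mu\ne m$ and that $\mu$ has an absolutely continuous part $w\,dm\ne0$. Choose $v\ne0$ with $\widehat\mu(v)\ne0$. Choose also $c>0$ and a set $E$ with $m(E)>0$, null for the singular part of $\mu$, on which $c\le w\le1/c$. We show that any initial segment has a prolongation that begins no effective enumeration.

Let $K$ be so large that $A=\{|n|\le2K\}$ contains the segment. List the rest of $A$ by running through its maximal arithmetic progressions of step $v$, one after another. In the resulting list $n_0,\dots,n_s$ of $A$, we have $\pint{e_{n_j},e_{n_{j+1}}}_\mu\ne0$ for all but $O(K^{d-1})$ values of $j$. For each such $j$, $Q_{n_j}$ is injective on the range of $Q_{n_{j+1}}$. Hence $T=Q_{n_s}\cdots Q_{n_0}$ satisfies $\dim\ker T^*=O(K^{d-1})$. As $I-T$ has finite rank, the range of $T$ is closed and has codimension $O(K^{d-1})$.

Suppose that the list begins an effective enumeration. By \eqref{eq K}, every $h$ in the range of $T$ equals $\sum_{k>s}c_ke_{n_k}$ with $\sum|c_k|^2=\|h\|_\mu^2$. Pairing with $h$ gives $\|h\|_\mu^2\le\sum_{n\notin A}|\pint{h,e_n}_\mu|^2$. Let $V$ be the space of polynomials $p$ with spectrum in $\{|n|\le K\}$ such that $h=1_Ep/w$ lies in the range of $T$. For $p\in V$ we get
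$$
c\,\|1_Ep\|_2^2\le\sum_{n\notin A}|\widehat{1_Ep}(n)|^2 .
$$
Sum over an orthonormal basis of $V$, and compare with the traces of the two quadratic forms on all polynomials with spectrum in $\{|n|\le K\}$. Since $V$ has codimension $O(K^{d-1})$ there, we obtain
$$
c\,m(E)(2K+1)^d-O(K^{d-1})\le(2K+1)^d\sum_{|n|>K}|\widehat{1_E}(n)|^2 .
$$
This is false for large $K$.

\medskip

(iii) By \eqref{eq K}, $Uf=\sum_k\pint{f,g_k}_\mu e_{n_k}$ defines an isometry from $L^2(\mu)$ into $L^2_\Lambda$, and the same series converges to $f$ in $L^2(\mu)$. Let $\hil$ be the range of $U$. Then $(Uf)^*=f$. The adjoint of $U$ sends $e_{n_k}$ to $g_k$, so $P_\hil e_{n_k}=Ug_k$.
\end{proof}

\subsection{Expansions along boxes and boundary values}

We now prescribe the order of summation and obtain pointwise statements.

\begin{teo}\label{teo cajas}
Let $\mu$ be a singular Borel probability measure on $\T^d$. There is a countable set $X\subset(0,\infty)$ with the following property. For every shape $\al$ with $\al_i/\al_j\notin X$ for all $i\ne j$, there are a closed subspace $\hil\subset L^2(m)$ and a unitary map $F\mapsto F^*$ from $\hil$ onto $L^2(\mu)$ such that:
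\begin{enumerate}
\item[(a)] For $F\in\hil$, $S_R^\al F\to F^*$ in $L^2(\mu)$ and $\mu$-almost everywhere, and
$$
\Big\|\sup_R|S^\al_RF|\Big\|_\mu\le3\|F\|_2 .
$$
\item[(b)] For $F\in\hil$, $F^*$ is the non-tangential limit of $F$ at $\mu$-almost every point, and $F(r\,\cdot)\to F^*$ in $L^2(\mu)$ as $r\to1^-$.
\item[(c)] The functions $g_n=(P_\hil e_n)^*$ form a Parseval frame for $L^2(\mu)$. Every $f\in L^2(\mu)$ satisfies, in norm and $\mu$-almost everywhere,
$$
f=\lim_{R\to\infty}\sum_{|n|_\al\le R}\pint{f,g_n}_\mu\,e_n .
$$
\end{enumerate}
If the image of $\mu$ under $x\mapsto v\cdot x\in\T$ is singular for some $v\in\Z^d\setminus\{0\}$, we can take $X=\emptyset$. If moreover $v\in\N_0^d$ and the analytic polynomials are dense in $L^2(\mu)$, we can take $\hil\subset H^2(\D^d)$.
\end{teo}

The proof is postponed to \S\ref{prueba}. The frame it produces is not, in general, a Kaczmarz frame. We first draw some consequences and examine the method of summation.

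\begin{cor}\label{cor slice}
Let $\mu$ be a singular probability measure on $\T$, or a slice singular probability measure on $\T^d$. There is a subspace $\hil\subset H^2(\D^d)$ such that the non-tangential limits $g_n$ of the functions $P_\hil z^n$, $n\in\N_0^d$, form a Parseval frame for $L^2(\mu)$, and
$$
\sum_{n\in\{0,\dots,N\}^d}\pint{f,g_n}_\mu\,e_n\longrightarrow f
$$
in norm and $\mu$-almost everywhere for every $f\in L^2(\mu)$.
\end{cor}

\begin{proof}
The first marginal is singular. The analytic polynomials are dense by Theorem \ref{conocido} and \cite[Thm.~A]{BHJW}. Apply Theorem \ref{teo cajas} with $v=(1,0,\dots,0)$ and $\al=(1,\dots,1)$.
\end{proof}

Theorem \ref{teo cajas} also gives boundary representations of kernels, in the sense of \cite[\S3.2]{AG}, for every singular measure. If $k_z$, $z\in\D^d$, are the reproducing kernels of $\hil$, then $k_z(w)=\int k_z^*\,\overline{k_w^*}\,d\mu$. By (b), $k_z^*$ is the $L^2(\mu)$ limit of the radial restrictions of $k_z$.

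\medskip

Other classical methods of summation fail, even with arbitrary coefficients. The second example below exploits the Pinsky phenomenon \cite{Pin}.

\begin{pro}\label{contra}
\begin{enumerate}
\item[(i)] For $d\ge2$ there are a singular probability measure $\mu$ and $f\in L^2(\mu)$ such that no series $\sum c_ne_n$ converges to $f$ in $L^2(\mu)$, either as an iterated series in some order, or along the rectangles $\{|n_i|\le N_i\}$ as $\min N_i\to\infty$.
\item[(ii)] For $d\ge3$ there are a singular probability measure $\mu$ and $f\in L^2(\mu)$ such that no series $\sum c_ne_n$ converges to $f$ in $L^2(\mu)$ along Euclidean balls centered at $0$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Let $w$ be the probability density on $\T$ proportional to $1$ on $(-\frac12,0)$ and to $\sqrt x$ on $(0,\frac12)$. Then $1/w$ is integrable, so $L^2(w)$ embeds continuously in $L^1$. However, $w$ is not an $A_2$ weight. By \cite{HMW}, the symmetric Fourier sums converge in $L^2(w)$ for all elements of that space only if $w\in A_2$. Choose $\phi\in L^2(w)$ whose Fourier sums do not converge to it. Put a copy of $w\,dx/d$ on each of the $d$ coordinate circles to form $\mu$, and let $f=\phi$ on each circle.

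Consider an iterated series with outermost index $n_i$. On the $i$-th circle it reduces to a single series $\sum b_ke^{2\pi\mathrm{i}kx}$ converging to $\phi$ in $L^2(w)$. Convergence in $L^1$ forces $b_k=\widehat\phi(k)$, a contradiction.

A rectangular sum restricts on the first circle to $\sum_{|k|\le N_1}b_k(N')e^{2\pi\mathrm{i}kx}$, where $N'=(N_2,\dots,N_d)$. If these sums converge to $\phi$, then $b_k(N')\to\widehat\phi(k)$ as $\min N'\to\infty$. Fixing a large $N_1$ and letting $\min N'\to\infty$, we find again that the Fourier sums of $\phi$ converge to $\phi$.

\medskip

(ii) Let $\tau$ be an affine copy of the middle-third Cantor measure on $[\frac18,\frac14]$. Let $\sigma_r$ be normalized surface measure on the sphere of radius $r$ about $0$, and put $\mu=\frac12\delta_0+\frac12\int\sigma_r\,d\tau(r)$. Write $\|n\|$ for the Euclidean norm. Then $\widehat\sigma_r(n)=j(r\|n\|)$, where $|j(s)|+|j'(s)|\le C(1+s)^{-(d-1)/2}$.

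Suppose that $s_R=\sum_{\|n\|\le R}c_ne_n$ converges in $L^2(\mu)$ to a function equal to $\phi(\|x\|)$ away from $0$, where $\phi\in L^2(\tau)$. Because of the atom, $a(R)=s_R(0)$ is bounded. Summation by parts gives
$$
\int s_R\,d\sigma_r=a(R)j(rR)-(T_Ra)(r),\qquad(T_Ra)(r)=\int_0^Ra(\rho)\,rj'(r\rho)\,d\rho .
$$
So $\phi=-\lim T_Ra$ in $L^2(\tau)$. Each $T_R:L^\infty(0,\infty)\to L^2(\tau)$ is compact, by the Arzel\`a--Ascoli theorem. We claim that $T_R$ converges in operator norm. Then $\phi$ lies in the range of a fixed compact operator, which cannot be all of $L^2(\tau)$.

For $d\ge4$ the claim holds because $j'$ is integrable. For $d=3$ we have $j(s)=\sin(2\pi s)/(2\pi s)$, so $rj'(r\rho)=\rho^{-1}\cos(2\pi r\rho)+O(\rho^{-2})$. The measure $\tau$ has finite $\frac12$-energy, that is, $\int|\widehat\tau(\xi)|^2|\xi|^{-1/2}d\xi<\infty$. Let $\|a\|_\infty\le1$ and let $I\subset[R,2R]$ be an interval. Expanding the square and then using the Cauchy--Schwarz inequality,
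$$
\int\Big|\int_Ia(\rho)\cos(2\pi r\rho)\frac{d\rho}\rho\Big|^2d\tau(r)\le\frac1R\int_{|\xi|\le4R}|\widehat\tau(\xi)|\,d\xi\le CR^{-1/4}.
$$
Summing over dyadic ranges proves the claim.
\end{proof}

\begin{rem}\label{cubos}
Theorem \ref{teo cajas} allows boxes arbitrarily close to a cube. It allows the cube itself when $\mu$ has a singular image as in the statement. We have not been able to decide whether the cube works for every singular measure. Our argument has to avoid frequencies near the edges of the box, because a product of two Dirichlet kernels is not uniformly bounded in weak $L^1$. We also leave open the case $d=2$ of Proposition \ref{contra}(ii).
\end{rem}

\subsubsection{Proof of Theorem \ref{teo cajas}}\label{prueba}

We first approximate functions in $L^2(\mu)$ by polynomials with distant spectra and bounded partial sums. We then assemble $\hil$ from these polynomials. The approximation comes by duality from the following estimate.

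\begin{lem}\label{debil}
Let $\chi$ be as in Theorem \ref{clasico}, and suppose that it vanishes outside a cone $\{|\xi_i|\ge c|\xi|\}$, $c>0$. Then for all polynomials $\sigma_0,\dots,\sigma_K$,
$$
\Big\|\cM\chi(D)\sum_kS_k^{(i)}\sigma_k\Big\|_{1,\infty}\le C\sum_k\|\sigma_k\|_1,
$$
where $C$ depends only on $\chi$.
\end{lem}

\begin{proof}
The term $k=0$ is annihilated by $\chi(D)$. For $j\ge0$ put $I_j=[2^j,2^{j+1})$, $a_j=\sum_{k\in I_j}\|\sigma_k\|_1$ and $a=\sum a_j$. Take $\theta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Let $V_j$ be the multiplier with symbol $\theta(2^{-j}\xi_i)$, and let
$$
\psi(\xi)=\chi(\xi)\,(1-\theta(\xi_i))\,\theta(\xi_i/4).
$$
Then $\psi\in C_c^\infty(\R^d\setminus\{0\})$. For $k\in I_j$, a comparison of symbols gives
$$
\chi(D)S_k^{(i)}=\chi(D)V_j+S_k^{(i)}\psi(2^{-j}D).
$$
Hence $\chi(D)\sum S_k^{(i)}\sigma_k=\chi(D)U+\sum_jW_j$, where
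$$
U=\sum_j\sum_{k\in I_j}V_j\sigma_k,\qquad W_j=\sum_{k\in I_j}S_k^{(i)}\psi(2^{-j}D)\sigma_k .
$$
Since $\|U\|_1\le Ca$, Theorem \ref{clasico}(i) takes care of $\chi(D)U$. Theorems \ref{Vin} and \ref{clasico}(ii) give
\begin{equation}\label{eq Wj}
\|W_j\|_{1,\infty}\le\|W_j^\sharp\|_{1,\infty}\le Ca_j .
\end{equation}

Fix $t>0$. Let $E_j=\{|W_j|>t\}$, $b_j=1_{E_j}W_j$ and $u_j=W_j-b_j$. Choose $\widetilde\psi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on the support of $\psi$, and put $\Delta_j=\widetilde\psi(2^{-j}D)$. Then $W_j=\Delta_ju_j+\Delta_jb_j$.

By \eqref{eq Wj}, $\|u_j\|_2^2\le\int_0^t2s\,m\{|W_j|>s\}\,ds\le Cta_j$. The symbols of the $\Delta_j$ have bounded overlap, so $\|\sum\Delta_ju_j\|_2^2\le Cta$. Consequently,
$$
m\Big\{\cM\sum_j\Delta_ju_j>t\Big\}\le Ca/t .
$$

Next let $\Omega=\bigcup_j\{W_j^\sharp>t\}$, so that $m(\Omega)\le Ca/t$. The symbol $\eta(2^{-J}\xi)\widetilde\psi(2^{-j}\xi)$ vanishes unless $2^{j-J}\le C$. Its kernel is therefore bounded by $C2^{jd}(1+2^j|y|)^{-3d-1}$, uniformly in $J$. For $x\notin\Omega$ we have $|b_j(x-y)|\le t(1+2^j|y|)^{2d}1_{E_j}(x-y)$, and so
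$$
\cM\Delta_jb_j(x)\le Ct\int_{\R^d}2^{jd}(1+2^j|y|)^{-d-1}1_{E_j}(x-y)\,dy .
$$
The right side has integral at most $Ct\,m(E_j)\le Ca_j$ over $\T^d$. Summing over $j$ and applying Chebyshev's inequality outside $\Omega$, we get $m\{\cM\sum\Delta_jb_j>t\}\le Ca/t$.
\end{proof}

Given a shape $\al$, an index $i$, a sign $s=\pm1$ and $0<\kappa<1$, we call
$$
\Gamma=\big\{\xi\in\R^d:\ s\xi_i>0,\ \ |\xi_j|/\al_j<\kappa|\xi_i|/\al_i\ \text{ for }j\ne i\big\}
$$
a \textbf{face cone} of $\al$. If $P$ has spectrum in $\Gamma$, then $\|P\|_\al=\|P\|_{(i)}$. Let $\mathcal P_N(\Gamma)$ be the set of polynomials with spectrum in $\Gamma\cap\{|n|>N\}$ and $\|P\|_{(i)}\le1$. Let $\cK_N(\Gamma)$ be its closure in $L^2(\mu)$, and put $\cK(\Gamma)=\bigcap_N\cK_N(\Gamma)$.

\begin{pro}\label{Riesz}
Let $\mu$ be singular. Let $\Gamma_1,\dots,\Gamma_\ell$ be face cones, possibly of different shapes, that cover $\R^d\setminus\{0\}$. If $B$ is a Borel set and $1_B$ is orthogonal to every $\cK(\Gamma_l)$, then $\mu(B)=0$.
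\end{pro}

\begin{proof}
Let $\nu=1_B\mu$ and $\delta>0$. The sets $\cK_N(\Gamma_l)$ decrease with $N$. They are bounded, closed and convex, hence weakly compact. So there is $N$ such that
\begin{equation}\label{eq dual}
\Big|\int P\,d\nu\Big|\le\delta\qquad\text{for all }P\in\mathcal P_N(\Gamma_l)\text{ and all }l .
\end{equation}
Choose a smooth partition of unity $\{\chi_l\}$ on $\R^d\setminus\{0\}$, homogeneous of degree $0$ and subordinate to the cones, and set $\chi_l(0)=0$. Below, $C$ depends only on this partition and on the cones.

Fix $K>N$, and let $i$ be the index of $\Gamma_l$. The map $P\mapsto(S_k^{(i)}P)_{k=0}^K$ embeds the polynomials with spectrum in $\Gamma_l\cap\{N<|n|\le K\}$, normed by $\|\cdot\|_{(i)}$, isometrically in $C(\T^d)^{K+1}$ with the maximum norm. By \eqref{eq dual} and the Hahn--Banach theorem, there are measures $\sigma_0,\dots,\sigma_K$ with $\sum\|\sigma_k\|\le\delta$ and
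$$
\widehat\nu(n)=\sum_{k\ge|n_i|}\widehat\sigma_k(n),\qquad n\in\Gamma_l,\quad N<|n|\le K .
$$
After convolution with a de la Vall\'ee Poussin kernel, we may assume that the $\sigma_k$ are polynomials with $\sum\|\sigma_k\|_1\le C\delta$. Put $\Phi_l=\sum_kS_k^{(i)}\sigma_k$. Its Fourier coefficients are bounded by $C\delta$.

For $|n|\le K$, the coefficients of $\nu$ agree with those of $\sum_l\chi_l(D)\Phi_l+u$, where $u$ has spectrum in $\{|n|\le N\}$ and
$$
\|u\|_\infty\le A:=(2N+1)^d(\|\nu\|+C\delta).
$$
The bound $A$ does not depend on $K$, and $\cM u\le A$. For $t>2A$, Lemma \ref{debil} gives
$$
m\Big\{\sup_{2^J\le K}|\eta(2^{-J}D)\nu|>t\Big\}\le C\delta/t .
$$
Let $K\to\infty$ and compare with Lemma \ref{inferior}. We obtain $\|\nu\|\le C\delta$, and $\delta$ was arbitrary.
\end{proof}

\begin{fed}
A function $f\in L^2(\mu)$ is \textbf{$(\Lambda,\al)$-approximable} if there is a constant $C_f$ with the following property. For all $\eps>0$ and all $N$, some polynomial $P$ with spectrum in $\Lambda\cap\{|n|>N\}$ satisfies $\|P\|_\al\le C_f$ and $\|P-f\|_\mu<\eps$.
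\end{fed}

These functions form a linear space.

\begin{pro}\label{densidad}
Let $\mu$ be singular. There is a countable set $X$ such that the $(\Z^d,\al)$-approximable functions are dense in $L^2(\mu)$ whenever $\al_i/\al_j\notin X$ for all $i\ne j$. Under the first additional hypothesis of Theorem \ref{teo cajas}, they are dense for every $\al$. Under both additional hypotheses, the $(\N_0^d,\al)$-approximable functions are dense for every $\al$.
\end{pro}

\begin{proof}
Let $\Gamma$ be a face cone, and let $\Gamma'$ be obtained from it by increasing $\kappa$. Fix $n\in\Z^d$. For large $N$ we have $e_n\mathcal P_N(\Gamma)\subset\mathcal P_{N-|n|}(\Gamma')$. Indeed, the shifted spectrum lies in $\Gamma'$, and $S_k^{(i)}(e_nP)=e_nS^{(i)}_{k-sn_i}P$. Thus $e_n\cK(\Gamma)\subset\cK(\Gamma')$.

It follows that the closed span of the sets $\cK(\Gamma)$, over all face cones of $\al$, is invariant under multiplication by every character. It therefore consists of the functions that vanish on some Borel set $B_\al$. The elements of these sets $\cK(\Gamma)$ are $(\Z^d,\al)$-approximable, so we need $\mu(B_\al)=0$.

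\medskip

Suppose first that $d=1$. The face cones are the half-lines $\Gamma_+$ and $\Gamma_-$. As above, the closed span of $\cK(\Gamma_+)$ alone consists of the functions vanishing on some set $B$. Complex conjugation maps $\cK(\Gamma_+)$ onto $\cK(\Gamma_-)$, so $1_B$ is orthogonal to both. By Proposition \ref{Riesz}, $\mu(B)=0$. Hence the $(\N_0,1)$-approximable functions are dense.

\medskip

Now let $d\ge2$. Call shapes $\al,\al'$ \emph{unrelated} if $\al_i/\al_j\ne\al_i'/\al_j'$ for all $i\ne j$. If $\xi\ne0$ lies in no face cone of $\al$, the maximum defining $|\xi|_\al$ is attained at two indices $i<j$. In that case $\al_i/\al_j=|\xi_i|/|\xi_j|$. Therefore the face cones of any $q=\binom d2+1$ pairwise unrelated shapes cover $\R^d\setminus\{0\}$. By compactness of the sphere, finitely many of these cones suffice. Proposition \ref{Riesz} shows that the intersection of the corresponding $q$ sets $B_\al$ is $\mu$-null.

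Consequently, $\sum\mu(B_\al)\le q-1$ over any family of pairwise unrelated shapes. Among the shapes with $\mu(B_\al)>0$, choose a maximal pairwise unrelated family. It is countable. Let $X$ be the set of all side ratios of its members. By maximality, every shape with $\mu(B_\al)>0$ has a side ratio in $X$.

\medskip

Finally, suppose that the image $\mu_v$ of $\mu$ under $x\mapsto v\cdot x$ is singular. Let $f\in L^2(\mu_v)$ be $(\N_0,1)$-approximable, and let $P$ be one of its approximating polynomials. The spectrum of $e_n(x)P(v\cdot x)$ lies on a line, and each box meets that line in an interval. So this polynomial has $\al$-norm at most $2C_f$, for every $\al$. Hence $e_n(x)f(v\cdot x)$ is $(\Z^d,\al)$-approximable, and it is $(\N_0^d,\al)$-approximable if $n,v\in\N_0^d$. By the case $d=1$, we can let $f\to1$ in $L^2(\mu_v)$. Thus $e_n$ lies in the closure of the approximable functions, which proves the last two assertions.
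\end{proof}

\begin{rem}
If the $(\Lambda,\al)$-approximable functions are dense, then \eqref{eq div} holds. Indeed, $\|P\|_2\le\|P\|_\al$, so a function $h$ for which the sum in \eqref{eq div} is finite is orthogonal to all of them. In particular, for the measures of Corollary \ref{cor slice}, a generic enumeration of $\N_0^d$ is effective.
\end{rem}

From here on we fix $\Lambda$ and $\al$ for which the $(\Lambda,\al)$-approximable functions are dense. For each $N\geq1$, choose $\Theta(N)\ge N$ so large that $|n|_\al>|n'|_\al$ whenever $|n|>\Theta(N)$ and $|n'|\le N$, and also
$$
\sum_{|n|>\Theta(N)}(1-N^{-d-2})^{2|n|}\le N^{-2}.
$$
A finite or infinite sequence of polynomials $p_1,p_2,\dots$ is \textbf{sparse} if there are integers $1\le N_0<N_1<\cdots$ such that $p_a$ has spectrum in $\Lambda\cap\{\Theta(N_{a-1})<|n|\le N_a\}$.

\begin{lem}\label{Tauber}
Let $\{p_a\}$ be sparse, with $\|p_a\|_\al\to0$ and $F=\sum p_a\in L^2(m)$. Put $F_a=p_1+\dots+p_a$.
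\begin{enumerate}
\item[(i)] There are indices $a=a(R)\to\infty$ such that $\|S_R^\al F-F_{a-1}\|_\infty\le\|p_a\|_\al$.
\item[(ii)] If $N_a^{-d-2}<\delta(z)\le N_{a-1}^{-d-2}$ and $\max_i|z_i-\zeta_i|\le A\delta(z)$, where $A\ge1$ and $\zeta\in\T^d$, then
$$
|F(z)-F_{a-1}(\zeta)|\le\|p_a\|_\al+C_dA\|F\|_2/N_{a-1}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $a\geq1$ be the first index such that the box $\{|n|_\al\le R\}$ does not contain all $n\in\Z^d$ with $|n|\le N_a$. Then $S_R^\al F=F_{a-1}+S_R^\al p_a$.

For (ii), put $N=N_{a-1}$. If $|n|\le N$, then $|z^{[n]}-\zeta^{[n]}|\le dNA\delta(z)$. Hence
$$
|F_{a-1}(z)-F_{a-1}(\zeta)|\le\|F\|_2(2N+1)^{d/2}dAN^{-d-1}.
$$
Next, $|p_a(z)|\le\|p_a\|_\infty$. Since $|z^{[n]}|\le(1-\delta(z))^{|n|}$, the choice of $\Theta$ bounds the remaining terms by $\|F\|_2/N_a$.
\end{proof}

The next lemma produces a block whose size in $L^2(m)$ is prescribed, and whose partial sums in $L^2(\mu)$ stay close to the segment from $0$ to a given function.

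\begin{lem}\label{bloque}
Let $r\in L^2(\mu)$ and $\beta,\eps>0$. Any finite sparse sequence can be prolonged by polynomials $p_1,\dots,p_s$ with the following properties:
\begin{enumerate}
\item[(i)] $\|p_a\|_\al\le\eps$ for all $a$, and $\sum_a\|p_a\|_2^2=\beta$.
\item[(ii)] There are a function $\omega$ with $\|\omega\|_\mu\le\eps$ and numbers $t_a\in[0,1]$ with $t_s=1$ such that $|p_1+\dots+p_a-t_ar|\le\omega$ for all $a$.
\end{enumerate}
\end{lem}

\begin{proof}
We first achieve this with $\sum\|p_a\|_2^2<\beta$ and $\|\omega\|_\mu\le\eps/2$. Choose an approximable $f$ with $\|f-r\|_\mu\le\eps/4$, and $s$ with $C_f/s\le\eps$ and $C_f^2/s<\beta$. Choose successively $P_1,\dots,P_s$ that keep the sequence sparse and satisfy $\|P_a\|_\al\le C_f$ and $\|P_a-f\|_\mu\le\eps/4$. Then take
$$
p_a=\frac{P_a}s,\qquad t_a=\frac as,\qquad\omega=|f-r|+\frac1s\sum_a|P_a-f| .
$$

It remains to make up the deficit $\beta'=\beta-\sum\|p_a\|_2^2$. Choose an integer $L$ with $\gamma_0=(\beta'/L)^{1/2}\le\min(1,\eps/4)$. We append $L$ groups of polynomials, each built as follows. Start with a character $q_0=e_n$ that keeps the sequence sparse. Follow it by polynomials $q_1,\dots,q_{s'}$ from the first step, applied to $r=-e_n$, with $\|q_a\|_\al\le1$ and with an error function $\omega'$ satisfying $\|\omega'\|_\mu\le\eps/(4L)$. Multiply the whole group by the number $\gamma>0$ for which $\gamma^2\sum_{a\ge0}\|q_a\|_2^2=\beta'/L$. Since $\|q_0\|_2=1$, we have $\gamma\le\gamma_0$.

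The partial sums of such a group are bounded by $\gamma_0+\omega'$, and its total sum is bounded by $\omega'$. So (i) and (ii) hold, with $t_a=1$ for the appended terms and with $\omega$ replaced by $\omega+\gamma_0+\sum\omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo cajas}]
By Proposition \ref{densidad}, it is enough to construct $\hil\subset L^2_\Lambda$ satisfying (a)--(c) for the fixed pair $(\Lambda,\al)$.

Let $h_1,h_2,\dots$ be a Haar basis of $L^2(\mu)$, possibly finite. It comes from a sequence of finite partitions generating the Borel sets, in which one set is split in two at each step. For $f=\sum c_jh_j$, the sums $E_Jf=\sum_{j\le J}c_jh_j$ form a martingale. Thus $E_Jf\to f$ in norm and $\mu$-almost everywhere, and $\|\sup_J|E_Jf|\|_\mu\le2\|f\|_\mu$ by Doob's inequality.

Choose a sequence $j_1,j_2,\dots$ in which every index of the basis occurs infinitely often, with first occurrences in increasing order. We build one sparse sequence, in consecutive blocks. Let $B_k$ denote the sum of the $k$-th block. That block is given by Lemma \ref{bloque} with
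$$
r=r_k:=h_{j_k}-\sum_{k'<k,\ j_{k'}=j_k}B_{k'},\qquad\eps=2^{-k-2},\qquad\beta=2^{-l},
$$
where $k$ is the $l$-th occurrence of the value $j_k$. Let $\omega_k$ be its error function, so that $\|\sum_k\omega_k\|_\mu\le1/4$.

The functions $H_j=\sum_{k:\,j_k=j}B_k$ have disjoint spectra, and $\|H_j\|_2^2=\sum_l2^{-l}=1$. Let $\hil$ be their closed span in $L^2_\Lambda$. For $F=\sum c_jH_j$, define $F^*=f=\sum c_jh_j$. This map is unitary.

\medskip

We have $F=\sum_kc_{j_k}B_k$. This is the sum of a sparse sequence whose terms in the $k$-th block have $\al$-norm at most $2^{-k-2}\|f\|_\mu$. Consider a partial sum $F_a$ of that sequence ending in block $k$. Let $1,\dots,J$ be the values taken by $j_1,\dots,j_{k-1}$. For $j\le J$, let $k(j)$ be the last occurrence of $j$ before $k$.

The blocks with label $j$ that precede block $k$ add up to $h_j-(r_{k(j)}-B_{k(j)})$. This differs from $h_j$ by at most $\omega_{k(j)}$. The included part of block $k$ differs from $tr_k$ by at most $\omega_k$, for some $t\in[0,1]$. Here $r_k=h_{J+1}$ if $j_k$ is a new value, and $|r_k|\le\omega_{k(j_k)}$ otherwise. Since $|c_j|\le\|f\|_\mu$, there is a convex combination $G_a$ of $E_Jf$ and $E_{J+1}f$ such that
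\begin{equation}\label{eq final}
|F_a-G_a|\le2\|f\|_\mu\sum_{k'\ge k^-}\omega_{k'},\qquad k^-=\min\{k,k(1),\dots,k(J)\}.
\end{equation}
As $k\to\infty$, $J$ exhausts the indices of the basis. Also $k^-\to\infty$, because every value recurs. Hence $F_a\to f$ in $L^2(\mu)$ and $\mu$-almost everywhere. Moreover, \eqref{eq final} gives $\|\sup_a|F_a|\|_\mu\le\frac52\|f\|_\mu$.

Statement (a) now follows from Lemma \ref{Tauber}(i), since $\frac52+\frac18\le3$. Statement (b) follows from Lemma \ref{Tauber}(ii). Finally, for $f=F^*$ and $g_n=(P_\hil e_n)^*$, unitarity gives
$$
\pint{f,g_n}_\mu=\pint{F,P_\hil e_n}_{L^2(m)}=\widehat F(n).
$$
Thus $\sum_n|\pint{f,g_n}_\mu|^2=\|F\|_2^2=\|f\|_\mu^2$, and the sums in (c) are the sums $S_R^\al F$ of (a).
\end{proof}

\end{document}
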